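\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Multiplicative Updates beyond Weak Selection\\ and the Fate of Haploid Diversity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent It has long been believed that constant selection on a sexual haploid population ends with a single genotype taking over. Even for two genes, this has been proved only in special cases or by neglecting linkage disequilibrium. We prove it for two genes with any number of alleles, any strength of selection and any recombination rate: every trajectory converges, and if the fitness values are distinct then almost every trajectory ends in fixation. We show that each generation is a damped multiplicative update in a coordination game between the genes, whose payoff is a discounted fitness. This yields a new Lyapunov function, which replaces mean fitness. We also find the exact range of validity of the belief. It holds if recombination cuts the genome in only one way, and it fails, on an open set of fitness landscapes, for every recombination scheme with two different cuts. In particular, two genes is the largest number for which it is true.
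\end{abstract}

\section{Introduction}

Why does natural selection not use up the variation on which it feeds? Fisher gave a mathematical answer in 1922 \cite{fisher}: if carrying two different alleles of a gene is better than carrying two copies of either, then both alleles persist. But this answer is only for diploids. Many algae, fungi and mosses are selected mainly as haploids, with one copy of each gene, and for them the received view is the opposite one. In a large, well mixed population with constant fitness and no mutation, one genotype should eventually take over. We call this the {\em haploid conjecture}. Barton, Novak and Paix\~ao \cite{bnp} remarked in 2014 that the impossibility of a stable haploid polymorphism is widely believed, and apparently unproved.

For one gene the conjecture is an exercise. With two genes sex gets in the way: recombination breaks up fit genotypes, mean fitness can fall, and the obvious Lyapunov function is lost. In diploids, two genes are already enough to produce cycles \cite{akin,hastings}. The haploid model with two genes has been studied since Feldman's work of 1971 \cite{feldman,rutschman}. With two alleles per gene, in continuous time, interior equilibria are known to be unstable \cite{bbh}. With more alleles, Pontz and Feldman \cite{pf} treated landscapes with a dominating allele, and a symmetric family with three alleles under the assumption that trajectories converge. Convergence is also known for additive fitness \cite{kl}, and generically when selection or epistasis is weak \cite{nhb}. To our knowledge, neither convergence nor the instability of polymorphisms was known for two genes in general.

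A way in was opened by Chastain, Livnat, Papadimitriou and Vazirani \cite{clpv}. They observed that if the genes are statistically independent in the population, as is nearly the case under weak selection, then allele frequencies follow multiplicative updates in a coordination game. The genes are the players, and fitness is their common payoff. Building on this and on \cite{la,kpt}, Mehta, Panageas and Piliouras \cite{mpp} proved the conjecture for two independent genes. Novak and Barton \cite{nb} proved that variation is lost for any number of independent genes, and found numerically that stable polymorphisms are highly unlikely when the genes are dependent. Meir and Parkes \cite{mp} extended the correspondence with multiplicative updates to dependent genes, by letting the players use correlated strategies.

{\em In this paper we prove the haploid conjecture for two genes with no assumption of independence, and we determine exactly how far it extends.} The idea is to keep the coordination game of \cite{clpv} and to change its payoff, crediting a genotype with everything it produces until recombination next takes it apart. With recombination rate $r$, we find the following.

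\begin{itemize}
\item A generation moves the population part of the way toward a multiplicative update in this game. This is an exact identity, at any strength of selection (Lemma \ref{damped}).

\item The expected log-payoff, minus the mutual information between the genes, vanishes at a unique discount rate $\Lambda$. This number {\em increases in every generation} unless the population is at equilibrium, where it equals the mean fitness (Theorem \ref{lyap}).

\item Every trajectory converges to a single equilibrium, for every fitness landscape (Theorem \ref{conv}).

\item If the fitness values are distinct, almost every trajectory converges to one genotype. This genotype is a pure Nash equilibrium, and its fitness is more than $1-r$ times the maximum (Theorem \ref{fix}).

\item The same is true in continuous time (Corollary \ref{cont}). It is also true, for almost every landscape, for any number of genes that are either inherited together or all reshuffled.
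\end{itemize}

\subsection*{Where the Conjecture Ends}

Is the restriction to two genes a weakness of the method? With three genes a chromosome can be cut in more than one place, and a genotype can leave behind several kinds of fragments. The fragments feed back on their source with different delays, so the interaction between the genes need no longer be symmetric.

In Section 4 we show that this always suffices to defeat the conjecture. For {\em every} recombination scheme on three genes with at least two different cuts, an open set of landscapes has a stable equilibrium with all genotypes present (Theorem \ref{three}). Three alleles per gene suffice, and so does any larger number. Two alleles suffice unless the three possible cuts are equally likely, as they are for unlinked genes. Together with the first half of the paper, this classifies all recombination schemes (Corollary \ref{dich}).

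\section{Background}

There are $L$ genes, each with a finite set of alleles. A {\em genotype} $g=(g_1,\dots,g_L)$ consists of one allele for each gene, and has a constant {\em fitness} $w(g)$. The {\em landscape} $w$ is positive, except at one intermediate step in Section 4. The population is infinite, mating is random, generations do not overlap, and there is no mutation. The state is the distribution $q$ of genotypes among adults. We write $q_I$ for its marginal on a set $I$ of genes. Products and quotients of functions of $g$ are taken pointwise.

With some probability $r_0>0$, an offspring is a copy of one parent. Otherwise it takes a nonempty proper subset $I$ of its genes from one parent and the rest from the other. Let $r_I$ be the probability of the unordered partition $\{I,I^c\}$. These probabilities form the {\em recombination scheme}, and the partitions with $r_I>0$ are its {\em cuts}. Offspring have distribution
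\begin{equation}\label{scheme}
R(q)=r_0\,q+\sum_{\{I,I^c\}} r_I\; q_I\otimes q_{I^c},
\end{equation}
and the next generation of adults is
\begin{equation}\label{dyn}
T(q)=\frac{w\,R(q)}{\bar w},\qquad \bar w=\sum_g w(g)R(q)(g).
\end{equation}
Counting offspring instead of adults gives a conjugate system, since selection is a diffeomorphism of the simplex.

An {\em equilibrium} is a fixed point of $T$. It is {\em polymorphic} if it contains more than one genotype. It is {\em linearly stable} if all eigenvalues of the Jacobian of $T$, on the affine hull of the simplex, have modulus less than one. It is {\em linearly unstable} if some eigenvalue has modulus greater than one. ``Almost every'' refers to Lebesgue measure.

\subsection*{Reshuffling, and Two Theorems on Dynamics}

Let $\pi=\pi(q)=q_1\otimes\cdots\otimes q_L$ be the product of the single-gene marginals. For two genes, every scheme with a cut has the form
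\begin{equation}\label{shuffle}
R(q)=(1-r)\,q+r\,\pi(q),\qquad 0<r<1 .
\end{equation}
We call (\ref{dyn}) with (\ref{shuffle}) the {\em reshuffling dynamics}, and we study it for all $L\ge2$, since this costs nothing. For $L\geq 3$ it is not of the form (\ref{scheme}): a reshuffled offspring draws each gene from a separate parent. The limiting case $r=1$ is the model of independent genes studied in \cite{clpv,mpp}.

We shall use two known theorems. In the first, {\em definable} means first-order definable in the real field with the exponential function. This structure is o-minimal \cite{wilkie}.

\begin{thm}[Kurdyka \cite{kurdyka}]\label{kur}
Let $f$ be a positive, definable $C^1$ function on a bounded open subset of $\mathbb R^d$. There are $\eps_0>0$ and a concave increasing $C^1$ function $\Psi:(0,\eps_0)\to(0,\infty)$ such that $\Psi'(f(z))\,\|\nabla f(z)\|\ge1$ whenever $f(z)<\eps_0$.\footnote{Concavity is a standard addition. Kurdyka's $\Psi$ is definable, so $\Psi'$ is monotone near $0$. If $\Psi'$ is unbounded there then $\Psi$ is concave near $0$, and otherwise $\Psi$ can be replaced by a linear function.}
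\end{thm}

\begin{thm}[center-stable manifold; {\cite[Theorem III.7]{shub}}]\label{csm}
A linearly unstable fixed point of a smooth local diffeomorphism has an open neighborhood $B$ such that the points whose entire forward orbit stays in $B$ lie in a submanifold of positive codimension.
\end{thm}

\section{A Coordination Game for Selection of Any Strength}

Throughout this section $T$ is the reshuffling dynamics, and $w_{\max}=\max_g w(g)$. For $\lambda>(1-r)w_{\max}$, define the {\em discounted fitness}
$$K_\lambda(g)=\sum_{j\ge1} r(1-r)^{j-1}\Big(\frac{w(g)}{\lambda}\Big)^{j}=\frac{r\,w(g)}{\lambda-(1-r)w(g)} .$$
The $j$th term accounts for descendants that stay intact through $j$ rounds of selection and are then reshuffled, discounted by $\lambda$ per generation.

Consider the coordination game in which gene $\ell$ plays the mixed strategy $q_\ell$, and everyone receives the payoff $K_\lambda$. Put
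$$b=K_\lambda\,\pi(q),\qquad \theta=(1-r)\,w/\lambda\in(0,1).$$
The marginal of $b$ at an allele $a$ of gene $\ell$ is $q_\ell(a)$ times the expected payoff of $a$. So, up to normalization, the marginals of $b$ are the multiplicative update of the players' strategies.

\begin{lem}\label{damped}
For every $\lambda>(1-r)w_{\max}$, the next generation is $T(q)=\tilde q/n$, where
$$\tilde q=\theta\, q+(1-\theta)\,b,\qquad n=\sum_g\tilde q(g)=\bar w/\lambda .$$
\end{lem}

\begin{proof}
Since $(1-\theta)K_\lambda=rw/\lambda$, we have $\tilde q=(w/\lambda)\big((1-r)q+r\pi\big)=wR(q)/\lambda$.
\end{proof}

At $r=1$ the damping disappears, and we recover the observation of \cite{clpv}. Multiplicative updates increase the expected payoff of a coordination game \cite{be}. For damped updates the right quantity is a free energy, as it is for the partial steps of the EM algorithm \cite{nh}. For a positive state $q$, let
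$$F_\lambda(q)=\sum_g q(g)\log\frac{K_\lambda(g)\,\pi(g)}{q(g)}=\mathbb E_q\log K_\lambda-\KL(q\,\|\,\pi),$$
where $\KL$ is relative entropy. Its derivative in $\lambda$ is
\begin{equation}\label{dlambda}
\partial_\lambda F_\lambda(q)=-\sum_g\frac{q(g)}{\lambda-(1-r)w(g)}<0 .
\end{equation}
Moreover $F_\lambda(q)\to+\infty$ as $\lambda\downarrow(1-r)w_{\max}$, and $F_{w_{\max}}(q)\le0$ because $K_{w_{\max}}\le1$. Hence there is a unique
$$\Lambda(q)\in\big((1-r)w_{\max},\,w_{\max}\big]\quad\text{with}\quad F_{\Lambda(q)}(q)=0 .$$
The function $\Lambda$ is definable, and it is smooth by the implicit function theorem.

{\em From now on, $b$, $\theta$, $\tilde q$ and $n$ are computed with $\lambda=\Lambda(q)$.} We measure the distance from $q$ to $b$ by
$$\cD(q)=\sum_g q(g)\,\psi\Big(\frac{b(g)}{q(g)}\Big),\qquad \psi(t)=t-1-\log t\ge0 .$$
Here is the main result of this section.

\begin{thm}\label{lyap}
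For every positive state $q$, and $\lambda=\Lambda(q)$,
\begin{equation}\label{gain}
n\,F_\lambda(T(q))\ \ge\ (1-\max_g\theta(g))\,\cD(q).
\end{equation}
Consequently $\Lambda(T(q))\ge\Lambda(q)$. Equality holds only if $q$ is an equilibrium, and then $\Lambda(q)=\bar w$.
\end{thm}

\begin{proof}
Write $q'=T(q)$ and $\pi'=\pi(q')$. Because $\pi$ and $\pi'$ are products,
$$F_\lambda(q')=\sum_g q'\log\frac{b}{q'}+\sum_g q'\log\frac{\pi'}{\pi}
=\sum_g q'\log\frac{b}{q'}+\sum_\ell\KL(q'_\ell\,\|\,q_\ell).$$
Drop the last sum, substitute $q'=\tilde q/n$, and use $n\log n\ge n-1$. This gives
$$nF_\lambda(q')\ \ge\ \sum_g\tilde q\log\frac b{\tilde q}+n-1\ =\ \sum_g\phi_g(\tilde q(g))-1,$$
where $\phi_g(s)=s\log(b(g)/s)+s$. By the choice of $\lambda$, we have $\sum_g\phi_g(q(g))=F_\lambda(q)+1=1$. Each $\phi_g$ is concave, so Lemma \ref{damped} gives, for each $g$,
$$\phi_g(\tilde q)-\phi_g(q)\ \ge\ (1-\theta)\big(\phi_g(b)-\phi_g(q)\big)\ =\ (1-\theta)\,q\,\psi(b/q).$$
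Summing over $g$ proves (\ref{gain}). Since $F_\lambda(q')\ge 0$ and $F_\lambda$ decreases in $\lambda$, we get $\Lambda(q')\ge\lambda$. Equality forces $\cD(q)=0$. Then $b=q$, so $\tilde q=q$ and $n=1$.
\end{proof}

A Lyapunov function does not by itself stop a trajectory from wandering along a continuum of equilibria. To exclude this we compare the gain in $\Lambda$ with the length of a step and with the gradient, in the manner of \cite{ama}. The gradient of $\Lambda$ is unbounded near the boundary of the simplex, so we change coordinates. For a positive vector $z$ indexed by genotypes, let $\hat\Lambda(z)=\Lambda\big(z^4/\sum_g z(g)^4\big)$.

\begin{lem}\label{est}
Fix $\lambda_1>(1-r)w_{\max}$. There is a constant $C$ such that every positive state $q$ with $\Lambda(q)\ge\lambda_1$ satisfies
\begin{enumerate}
\item[(a)] $\cD(q)\le C\,\big(\Lambda(T(q))-\Lambda(q)\big)$;
\item[(b)] $\|T(q)-q\|_1\le 2\|b-q\|_1\le C\sqrt{\cD(q)}$;
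\item[(c)] $\|\nabla\hat\Lambda(q^{1/4})\|\le C\sqrt{\cD(q)}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\lambda\in[\lambda_1,w_{\max}]$, the quantities $K_\lambda$, $1-\theta$, $n$ and $|\partial_\lambda F_\lambda|$ are bounded above and bounded away from zero, uniformly in $q$. So (a) follows from (\ref{dlambda}) and (\ref{gain}).

For (b), note that $\|T(q)-\tilde q\|_1=|1-n|\le\|\tilde q-q\|_1\le\|b-q\|_1$, which gives the first inequality. Since $\psi(t)\ge(\sqrt t-1)^2$, Cauchy--Schwarz gives $\|b-q\|_1\le\|\sqrt b+\sqrt q\|_2\sqrt{\cD(q)}$, and the first factor is bounded.

For (c), let $s=\log(b/q)$. The derivative of $F_\lambda$ at $q$, in a direction $\delta$ with $\sum_g\delta(g)=0$, is $\sum_g\delta(g)s(g)$. Also $\sum_g q(g)s(g)=F_\lambda(q)=0$. Implicit differentiation at $z=q^{1/4}$ therefore gives
$$\frac{\partial\hat\Lambda}{\partial z(g)}=\frac{4\,q(g)^{3/4}\,s(g)}{|\partial_\lambda F_\lambda(q)|}.$$
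We have $\psi(e^s)\ge s^2/3$ for $s\ge-1$, and $\psi(e^s)\ge|s|/3$ for $s\le-1$. Hence $s^2\le3\max(1,-s)\,\psi(e^s)$ for all $s$. Since $\pi(g)\ge q(g)^L$, we also have $-s(g)\le O(1)+(L-1)\log(1/q(g))$. Thus $q^{1/2}\max(1,-s)$ is bounded, and $q^{3/2}s^2\le O(1)\,q\,\psi(b/q)$. Summing over $g$ proves (c).
\end{proof}

\begin{thm}\label{conv}
For every landscape, every trajectory $q^t=T^t(q^0)$ has finite length and converges to an equilibrium. If $q^0$ is positive, the mean fitness of the limit exceeds $(1-r)w_{\max}$.
\end{thm}

\begin{proof}
The support of $q^1$ is the product of the supports of the marginals of $q^0$, and missing alleles never return. After deleting them, we may assume that the initial state is positive. By Theorem \ref{lyap}, $\Lambda(q^t)$ increases to a limit $\Lambda^*$, and Lemma \ref{est} applies with $\lambda_1=\Lambda(q^0)$.

If $\Lambda(q^t)=\Lambda^*$ for some $t$, the trajectory is constant from then on. Otherwise, apply Theorem \ref{kur} to $f=\Lambda^*-\hat\Lambda$, on the set where $f>0$ and all coordinates of $z$ lie in $(0,2)$. Let $z^t=(q^t)^{1/4}$ and $f_t=f(z^t)$. For large $t$, concavity of $\Psi$ and the three estimates give
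$$\Psi(f_t)-\Psi(f_{t+1})\ \ge\ \frac{f_t-f_{t+1}}{\|\nabla f(z^t)\|}\ \ge\ \frac{\sqrt{\cD(q^t)}}{C^2}\ \ge\ \frac{\|q^{t+1}-q^t\|_1}{C^3}.$$
The left side telescopes and $\Psi>0$, so the length is finite. The limit is an equilibrium by continuity.

Finally, $\cD(q^t)\to0$ by (a), so $n\to1$ by the proof of (b). Therefore $\bar w\to\Lambda^*\ge\Lambda(q^0)>(1-r)w_{\max}$.
\end{proof}

Which equilibria can be limits? Mixed equilibria of coordination games are typically unstable under multiplicative updates \cite{kpt,mpp}. In our setting, instability can be read off from the population itself.

\begin{lem}\label{unst}
An equilibrium $q$ under which some two genes are statistically dependent is linearly unstable.
\end{lem}

\begin{proof}
The support of $q$ is a product set, and the corresponding face of the simplex is invariant. So we may assume that $q$ is positive. Write a tangent vector as $qf$, where $f$ belongs to the space $H\subset L^2(q)$ of functions with mean zero. Let $P_\ell f=\mathbb E_q[f\mid g_\ell]$; this is an orthogonal projection of $H$. The derivative of $\pi$ in the direction $qf$ is $\pi\sum_\ell P_\ell f$.

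At equilibrium $w/\bar w=q/R(q)$. Hence the Jacobian $J$ sends $f$ to
$$\frac{(1-r)qf+r\pi\sum_\ell P_\ell f}{R(q)}-\text{const}\ =\ f+\rho\, Sf-\text{const},$$
where $\rho=r\pi/R(q)>0$ and $S=\sum_\ell P_\ell-I$, and the constant restores mean zero. Thus $J-I=MS$, where $Mh=\rho h-\mathbb E_q[\rho h]$. On $H$, both $S$ and $M$ are self-adjoint, and $M$ is positive definite. So $MS$ is similar to $M^{1/2}SM^{1/2}$, and it has a positive eigenvalue as soon as $\langle f,Sf\rangle>0$ for some $f$.

If genes $\ell$ and $\ell'$ are dependent, there are unit vectors $h,h'\in H$, depending only on $g_\ell$ and $g_{\ell'}$ respectively, with $c=\langle h,h'\rangle>0$. For $f=h+h'$,
$$\langle f,Sf\rangle\ \ge\ \langle f,h\rangle^2+\langle f,h'\rangle^2-\|f\|^2\ =\ 2(1+c)^2-2(1+c)\ >\ 0. \qedhere$$
\end{proof}

For two genes, this rules out an asymptotically stable polymorphism for {\em every} landscape. Indeed, if the two genes are independent at an equilibrium, then $R(q)=q$, so $w$ is constant on the support. All product distributions with that support are then equilibria, and $q$ is not isolated.

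\begin{thm}\label{fix}
Suppose that $L=2$ and no two entries in the same row or column of $w$ are equal; or that $L\geq 3$ and $w$ lies outside a certain set of measure zero. Then almost every trajectory converges to a single genotype $g$. This genotype is a pure Nash equilibrium of the coordination game with payoff $w$, and $w(g)>(1-r)w_{\max}$.
\end{thm}

\begin{proof}
We first show that every polymorphic equilibrium $q$ is linearly unstable. By Lemma \ref{unst}, it suffices to show that its genes cannot be pairwise independent. Suppose they are, and let $A$ be the support of $q$.

If at most two genes vary in $A$, then $q=\pi(q)$, and $w$ is constant on $A$. This contradicts the hypothesis for $L=2$, and it confines $w$ to a null set for $L\ge3$. If more genes vary, the pairwise independent distributions form a null subset $Q$ of the positive distributions on $A$. The restriction of $w$ to $A$ lies in the image of $(0,\infty)\times Q$ under $(\lambda,q)\mapsto\lambda q/R(q)$. This is a smooth map between spaces of the same dimension $|A|$, so the image is null. There are finitely many sets $A$, and the claim follows.

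A single genotype $g$ that is not a pure Nash equilibrium is also linearly unstable. It has a fitter neighbor $g'$ differing in one gene, and along the invariant edge from $g$ to $g'$ the multiplier is $w(g')/w(g)>1$.

Next, $T$ is a local diffeomorphism in a neighborhood of the simplex within its affine hull. Selection is one, so it suffices to consider $R$. If the derivative of $R$ annihilates $\delta$, then $\delta$ has zero marginals, because $R$ preserves marginals. The derivative of $\pi$ then annihilates $\delta$ too, and so $(1-r)\delta=0$.

We conclude as in \cite{mpp}. Cover the linearly unstable equilibria by countably many of the neighborhoods given by Theorem \ref{csm}. A trajectory that converges to such an equilibrium eventually stays in one of them, so it enters one of countably many null sets. Preimages of null sets under local diffeomorphisms are null. Theorem \ref{conv} now completes the proof.
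\end{proof}

Much of the literature on this problem works in continuous time. There fitness is a real growth rate $m(g)$, with mean $\bar m=\sum_g m(g)q(g)$, and for a rate $r>0$ the equation is
\begin{equation}\label{ode}
\dot q=(m-\bar m)\,q+r\,(\pi(q)-q).
\end{equation}

\begin{cor}\label{cont}
Theorems \ref{conv} and \ref{fix} hold for (\ref{ode}), with $m$ in place of $w$ and $\max m-r$ in place of $(1-r)w_{\max}$.
\end{cor}

\begin{proof}
For $\lambda>\max m-r$, let $a=\lambda+r-m$ and $K_\lambda=r/a$. Define $F_\lambda$, $\Lambda$, $b$ and $\cD$ as before. Now $\partial_\lambda F_\lambda=-\sum_g q/a$ and $\Lambda\le\max m$. With $\lambda=\Lambda(q)$, equation (\ref{ode}) reads
$$\dot q=a(b-q)+(\lambda-\bar m)q,$$
and summing over $g$ gives $\lambda-\bar m=-\sum_g a(b-q)$. Using $F_\lambda(q)=0$ and $(t-1)\log t\ge\psi(t)$, we get
$$|\partial_\lambda F_\lambda|\;\dot\Lambda=\sum_g\dot q\log\frac bq=\sum_g a\,(b-q)\log\frac bq\ \ge\ (\min a)\,\cD(q).$$
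So along a positive trajectory $\Lambda$ increases and $\cD\le C\dot\Lambda$. Also $\|\dot q\|_1$ and $|\Lambda-\bar m|$ are $O(\|b-q\|_1)=O(\sqrt\cD)$, and Lemma \ref{est}(c) is unchanged. Unless the trajectory is stationary, $-\frac{d}{dt}\Psi(f)\ge\|\dot q\|_1/C^3$ for large $t$, after enlarging $C$. This gives Theorem \ref{conv}.

On the support of an equilibrium, $m=\bar m+r(1-\pi/q)$. The linearization there is $\dot f=MSf$, with $\rho=r\pi/q$ in the notation of Lemma \ref{unst}. The proof of Theorem \ref{fix} now applies to the time-one map, using the map $(\lambda,q)\mapsto\lambda+r(1-\pi/q)$ to identify the exceptional landscapes.
\end{proof}

\section{Diversity with Three Genes}

We return to the general scheme (\ref{scheme}), now with three genes. Let $r_i$ be the probability that gene $i$ is separated from the other two, so that
$$R(q)=r_0\,q+r_1\,q_1\otimes q_{23}+r_2\,q_2\otimes q_{13}+r_3\,q_3\otimes q_{12}.$$
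Assume that there are at least two cuts, and number the genes so that $r_3\ge r_2\ge r_1$. Then $r_2>0$.

Our plan is to make the third gene nearly neutral, and to steer it with rare genotypes. Some of these are under weak selection, and they act on the third gene through multiplicative updates, with payoffs that we are free to choose. But they are replenished from another source, and this breaks the symmetry of the game. Since several time scales are involved, we begin with a standard perturbation lemma. Call a polynomial or a matrix {\em Hurwitz} if all its roots or eigenvalues have negative real part.

\begin{lem}\label{slow}
Consider the map $(\xi,\eta)\mapsto\big(\xi+\eps X(\xi,\eta,\eps),\,Y(\xi,\eta,\eps)\big)$, with $X$ and $Y$ smooth. Suppose that $Y(\xi,\eta,0)=h(\xi)+M(\eta-h(\xi))$, where $h$ is linear and the matrix $M$ has spectral radius less than one. Suppose also that the reduced equation $\dot\xi=X(\xi,h(\xi),0)$ has an equilibrium $\xi^*$ with Hurwitz Jacobian $A$. Then for small $\eps>0$ the map has a linearly stable fixed point within $O(\eps)$ of $(\xi^*,h(\xi^*))$.
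\end{lem}

\begin{proof}
Replacing $\eta$ by $\eta-h(\xi)$, we may assume $h=0$. At $\eps=0$, the Jacobian of the system $X=0$, $Y-\eta=0$ is block triangular, with invertible diagonal blocks $A$ and $M-I$. So the solution $(\xi^*,0)$ continues to small $\eps$. There the Jacobian of the map is
$$\begin{pmatrix}I+\eps A+O(\eps^2)&O(\eps)\\ O(\eps)&M+O(\eps)\end{pmatrix}.$$
As $\eps\to0$, $\dim\eta$ of its eigenvalues tend to those of $M$. To find the others, evaluate the characteristic polynomial at $1+\eps x$ and divide the first block row by $\eps$. The result tends to $\det(xI-A)\det(I-M)$. So the other eigenvalues are $1+\eps(x+o(1))$, where $x$ runs over the eigenvalues of $A$. They lie inside the unit circle.
\end{proof}

Give each gene the alleles $0,1,\dots,k$. Fix $\kappa>0$, and put
$$p=\frac1{k+1},\qquad \sigma=r_1+r_2,\qquad \tau=r_2+r_3,\qquad \gamma=r_1+(1+\kappa)\,p\,r_2 .$$
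The next lemma reduces our problem to a question about the $k\times k$ matrix
\begin{equation}\label{G}
G=(r_3\tau+\gamma\sigma)\,I-(1+\kappa)\,p\,r_3\tau\,\one\one^T .
\end{equation}
Call a real square matrix $G$ {\em stabilizable} if there are positive diagonal matrices $D,U$ and a real matrix $N$ such that $\det P(x)$ is Hurwitz, where
$$P(x)=x^3I+x^2D-x\,UG+N .$$

\begin{lem}\label{reduce}
If the matrix (\ref{G}) is stabilizable, then some nonnegative landscape has a linearly stable equilibrium in which all alleles are present. The marginal of the third gene can be made arbitrarily close to uniform.
\end{lem}

\begin{proof}
{\em The landscape.} Below, $s$ ranges over $1,\dots,k$ and $l$ over $0,\dots,k$. Let $d_s$ be the diagonal entries of $D$. We shall choose numbers $c_l$ and $\beta_{ls}$ with $\sum_l c_l=0$ and $\sum_l\beta_{ls}=0$; those with $l\ge1$ are unconstrained. Put
$$\alpha_{sl}=\frac{\beta_{ls}}{p}-d_s,\qquad \omega=\frac1{r_0+r_3p},\qquad \mu=r_0+r_1+\tau p,\qquad \nu=\frac{\kappa}{\kappa\mu+r_2p}.$$
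For small $\eps>0$, define
$$w(0,0,l)=1+\eps^2c_l/p,\quad w(s,0,l)=1+\eps\alpha_{sl},\quad w(s,s,s)=\omega,\quad w(0,s,0)=\nu .$$
All other genotypes have fitness zero. On the face spanned by the viable genotypes, use the affine coordinates
$$q(s,s,s)=\eps^2u_s,\quad q(0,s,0)=\eps^2y_s,\quad q(s,0,l)=\eps(pv_s+e_{sl}),\quad q_3(l)=p+\eps\zeta_l,$$
where $\sum_l e_{sl}=0$ and $\sum_l\zeta_l=0$. These determine the frequencies $q(0,0,l)$.

\smallskip\noindent{\em One generation.} In what follows, $O(\eps^j)$ means $\eps^j$ times a function that is smooth in the coordinates and in $\eps$, up to and including $\eps=0$. We have $q_1(s)=\eps v_s+\eps^2u_s$ and $q_2(s)=\eps^2(u_s+y_s)$. Writing $R$ for $R(q)$, and $V_{sl}=pv_s+(r_0+r_2)e_{sl}$, substitution gives
\begin{align*}
R(s,s,s)&=\eps^2u_s/\omega+\eps^3\big[(r_3\zeta_s+r_1v_s)u_s+r_2(u_s+y_s)(pv_s+e_{ss})\big]+O(\eps^4),\\
R(0,s,0)&=\eps^2(\mu y_s+r_2p\,u_s)+O(\eps^3),\\
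R(s,0,l)&=\eps V_{sl}+O(\eps^2),\\
R_{12}(s,0)&=(r_0+r_3)q_{12}(s,0)+\sigma q_1(s)q_2(0)=\eps v_s+\eps^2\sigma u_s+O(\eps^3),\\
R_{23}(s,l)&=\eps^2\big[(r_0+r_1)(\delta_{ls}u_s+\delta_{l0}y_s)+\tau p(u_s+y_s)\big]+O(\eps^3),
\end{align*}
and $R(0,0,l)=p+O(\eps)$. The net effect of selection on allele $l$ of the third gene is therefore
$$\sum_{g:\,g_3=l}(w(g)-1)R(g)=\eps^2E_l+O(\eps^3),\qquad E_l=c_l+\sum_s(\alpha_{sl}V_{sl}+H_{sl}).$$
Here $H_{sl}$ counts survivors minus births among the genotypes with second allele $s$:
$$H_{sl}=\delta_{ls}u_s+\delta_{l0}\,\nu(\mu y_s+r_2p\,u_s)-(r_0+r_1)(\delta_{ls}u_s+\delta_{l0}y_s)-\tau p(u_s+y_s).$$
In particular $\bar w=1+O(\eps^2)$. Since recombination preserves $q_3$, the next generation is
\begin{align*}
u_s'&=u_s+\eps\,\omega\big[(r_3\zeta_s+r_1v_s)u_s+r_2(u_s+y_s)(pv_s+e_{ss})\big]+O(\eps^2),\\
v_s'&=v_s+\eps\big[\sigma u_s+\textstyle\sum_l\alpha_{sl}V_{sl}\big]+O(\eps^2),\\
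\zeta_l'&=\zeta_l+\eps\big[E_l-p\textstyle\sum_{j=0}^kE_j\big]+O(\eps^2),\\
y_s'&=\kappa u_s+\nu\mu\,(y_s-\kappa u_s)+O(\eps),\\
e_{sl}'&=(r_0+r_2)\,e_{sl}+O(\eps).
\end{align*}
We have $\nu\mu<1$ because $r_2>0$, and $r_0+r_2<1$ because $r_3>0$. So the map has the form required by Lemma \ref{slow}, with $\xi=(u,v,\zeta)$, $\eta=(y,e)$ and $h(\xi)=(\kappa u,0)$.

\smallskip\noindent{\em The reduced equation.} When $y=\kappa u$ we get $H_{sl}=\tau u_s\big(\delta_{ls}+\kappa\delta_{l0}-(1+\kappa)p\big)$, which sums to zero over $l$. Keep only the indices $l\ge1$, so that $\zeta$ and $c$ are $k$-vectors and $\beta$ is a $k\times k$ matrix. The reduced equation is
\begin{align*}
\dot u_s&=\omega\,u_s(r_3\zeta_s+\gamma v_s),\\
\dot v&=\sigma u-Dv,\\
\dot\zeta&=c+\beta v+\tau\big(I-(1+\kappa)p\one\one^T\big)u .
\end{align*}
Let $u^*=U\one/\omega$, $v^*=\sigma D^{-1}u^*$ and $\zeta^*=-\gamma v^*/r_3$. Whatever $\beta$ is, we can choose $c$ to make this point an equilibrium. In the linearization, with hats denoting deviations, the first equation is $\frac{d}{dt}\hat u=U(r_3\hat\zeta+\gamma\hat v)$. Differentiating once more gives
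$$\tfrac{d^2}{dt^2}\hat u=UG\hat u+U(r_3\beta-\gamma D)\hat v .$$
Substituting $\sigma\hat u=(\frac d{dt}+D)\hat v$, we obtain $P(\frac d{dt})\hat v=0$, provided that
$$N=-U\big(GD+\sigma(r_3\beta-\gamma D)\big).$$
Since $\sigma r_3>0$, we can choose $\beta$ so that this holds. The deviations $(\hat u,\hat v,\hat\zeta)$ are determined by $\hat v$ and its first two derivatives. Hence the characteristic polynomial of the linearization is $\det P(x)$, which is Hurwitz.

Lemma \ref{slow} now gives a linearly stable fixed point in the affine hull of the face. For small $\eps$ all viable genotypes have positive frequency there, so all alleles are present, and $q_3(l)=p+O(\eps)$. Finally, $T$ maps into the affine hull of the face, so the remaining eigenvalues of the full Jacobian are zero.
\end{proof}

It remains to decide when $G$ is stabilizable. For $k=1$ this is a question of sign. For larger $k$, interactions between the different rare types are enough.

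\begin{lem}\label{place}
A negative $1\times1$ matrix is stabilizable. So is every $k\times k$ matrix, $k\ge2$, whose off-diagonal entries are all nonzero.
\end{lem}

\begin{proof}
If $k=1$ and $G<0$, take $D=3$, $U=-3/G$ and $N=1$. Then $P(x)=(x+1)^3$.

For $k=2$, take
$$D=\begin{pmatrix}7&0\\0&10\end{pmatrix},\qquad U=\delta I,\qquad N=\begin{pmatrix}n_1&n_3/\delta\\ \delta n_4&n_2\end{pmatrix}.$$
As $\delta\downarrow0$, the polynomial $\det P(x)$ tends to
$$x^6+17x^5+70x^4+(n_1+n_2)x^3+(10n_1+7n_2)x^2+n_3G_{21}x+(n_1n_2-n_3n_4).$$
Since $G_{21}\ne0$, we can choose $n_1,\dots,n_4$ to make this equal to
$$(x+1)^5(x+12)=x^6+17x^5+70x^4+130x^3+125x^2+61x+12 .$$
So $\det P$ is Hurwitz for small $\delta$.

For $k\ge3$ we use induction. Let $D_0,U_0,N_0$ stabilize the leading $(k-1)\times(k-1)$ block, with matrix polynomial $P_0$. The matrix $N_0=P_0(0)$ is invertible. Let $a^T\neq0$ be the last row of $G$ without its diagonal entry, and choose a vector $f$ with $a^TN_0^{-1}f=3+G_{kk}$. Take
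$$D=\begin{pmatrix}D_0&0\\0&3\delta\end{pmatrix},\qquad U=\begin{pmatrix}U_0&0\\0&\delta^2\end{pmatrix},\qquad N=\begin{pmatrix}N_0&f\\0&\delta^3\end{pmatrix}.$$
As $\delta\downarrow0$, $\det P(x)\to x^3\det P_0(x)$, so all but three roots tend to points of the open left half-plane. Moreover,
$$\delta^{-3}\det P(\delta x)\ \to\ \det\begin{pmatrix}N_0&f\\-x\,a^T&x^3+3x^2-G_{kk}x+1\end{pmatrix}=(x+1)^3\det N_0 .$$
So the remaining three roots are $\delta(-1+o(1))$.
\end{proof}

\begin{thm}\label{three}
Fix a recombination scheme on three genes with at least two cuts, and give each gene $k+1$ alleles. Suppose that $k\ge2$, or that $k=1$ and $r_1,r_2,r_3$ are not all equal. Then there is a nonempty open set of positive landscapes, each of which has a linearly stable equilibrium with all $(k+1)^3$ genotypes present.
\end{thm}

\begin{proof}
If $k\ge2$, the off-diagonal entries of (\ref{G}) are nonzero for any $\kappa>0$. If $k=1$, then
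$$G=r_3\tau+r_1\sigma-\frac{1+\kappa}{2}\big[(r_3^2-r_2^2)+r_2(r_3-r_1)\big].$$
The bracket is positive, because $r_3\ge r_2>0$ and $r_3>r_1$. So $G<0$ for large $\kappa$. In both cases, Lemmas \ref{reduce} and \ref{place} give a nonnegative landscape $w$ with a linearly stable equilibrium $q$ that contains all alleles.

Let $w'$ be any positive landscape close enough to $w$. In a suitable norm, its dynamics is a contraction of a small ball around $q$ in the affine hull of the simplex. It therefore has a linearly stable fixed point $q'$ close to $q$. The trajectory of $q$ under $w'$ stays in the simplex and converges to $q'$, so $q'$ lies in the simplex. It contains all alleles, being close to $q$.

Since $w'$, $r_2$ and $r_3$ are positive, the support of $q'$ is closed under replacing the second allele, or the third, by any other. Hence it contains every genotype.
\end{proof}

For example, take three genes on a chromosome, with independent crossovers of probabilities $\chi,\chi'\in(0,\frac12]$ between neighbors. The cuts have probabilities $\chi(1-\chi')$, $\chi\chi'$ and $(1-\chi)\chi'$. So two alleles per gene suffice unless $\chi=\chi'=\frac12$, and three alleles always suffice.

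\begin{cor}\label{dich}
Fix a recombination scheme on any number of genes.
\begin{enumerate}
\item[(a)] If it has at most one cut, then for all allele sets and all landscapes every trajectory converges. If the fitness values are distinct, almost every trajectory converges to a single genotype.
\item[(b)] If it has at least two cuts, then for suitable allele sets, of size at most three, a nonempty open set of landscapes has a linearly stable polymorphic equilibrium.
\end{enumerate}
\end{cor}

\begin{proof}
With no cut, $q^t$ is proportional to $w^tq^0$, and (a) is immediate. With one cut, regard each of its two sides as a single gene, and apply Theorems \ref{conv} and \ref{fix}.

If $\{I,I^c\}$ and $\{J,J^c\}$ are different cuts, at least three of the four intersections of their sides are nonempty. Pick one gene from each of three such intersections, and give every other gene a single allele. On the three chosen genes the two cuts remain nontrivial and different, so Theorem \ref{three} applies.
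\end{proof}

\section{Discussion and Open Problems}

The coordination game of \cite{clpv} was derived by discarding linkage disequilibrium. We have seen that for two genes it can be kept. Disequilibrium enters as a cost, the mutual information between the genes, and fitness must be counted over the whole time for which a genotype stays intact. With these two changes, natural selection again has a quantity that it always increases. This separates haploids from diploids, for which cycles rule out any such quantity.

The same picture explains why three genes are different. When there are two cuts, a genotype is not broken into the same independent pieces every time, and there is no fixed set of players. In Lemma \ref{reduce} this appears as the freedom to choose $N$, which in a coordination game would be constrained by symmetry.

Our stable polymorphisms use strong selection, since some genotypes are nearly lethal. They are also uneven: the third gene is almost uniformly distributed, but the minor alleles of the other two are rare. So they are consistent with the numerical finding of \cite{nb} that stable polymorphisms are unlikely. Can all three genes be far from fixation at a stable equilibrium?

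Two further questions remain. Theorem \ref{three} does not cover three genes with two alleles each and $r_1=r_2=r_3$, which includes the unlinked case. The bracket in its proof vanishes exactly there, and we do not know whether a stable polymorphism exists. Finally, we have shown that fixation fails for three genes, but we have not shown that convergence does. Can three haploid genes have an attracting cycle?

\end{document}
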